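\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\ii}{\mathrm i}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\M}{\mathbf M}
\newtheorem{maintheo}{\sc Theorem}
\newtheorem{maincor}[maintheo]{\sc Corollary}
\newtheorem{maindefn}[maintheo]{\sc Definition}
\newtheorem{mainprop}[maintheo]{\sc Proposition}
\newtheorem{mainprob}[maintheo]{\sc Problem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{prop}[lem]{\sc Proposition}
\numberwithin{equation}{section}

\title[Quantum ergodic restriction without asymmetry]{Quantum ergodic restriction without asymmetry: exceptional hypersurfaces in domains with ergodic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The known quantum ergodic restriction (QER) theorems for Dirichlet or Neumann data on an interior hypersurface $H$ of an ergodic billiard assume that $H$ is asymmetric for the flow. We prove three results without this assumption. (i) Every piecewise smooth Euclidean domain with ergodic billiards contains a countable union of hypersurfaces such that QER holds on every $H$ meeting it in measure zero. (ii) In ergodic polyhedra, and in Sinai and Bunimovich tables bounded by segments and circular arcs, QER holds on every $H$ meeting each hyperplane in measure zero. (iii) In the stadium, QER holds on $H$ if and only if $H$ meets the two axes of symmetry in measure zero.
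\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The quantum ergodic restriction (QER) problem asks on which hypersurfaces the eigenfunctions of an ergodic billiard remain equidistributed after restriction. Toth and Zelditch \cite{TZ1} proved that they do under a dynamical hypothesis on the hypersurface. This article removes that hypothesis outside a fixed countable union of hypersurfaces, and locates the exceptions in the classical tables.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with piecewise smooth boundary. Let $\phi_j$ be an orthonormal basis of Dirichlet or Neumann eigenfunctions, $-\Delta\phi_j=\lambda_j^2\phi_j$, with counting function $N(\lambda)$. An \emph{interior hypersurface} is a compact smooth embedded hypersurface $H\subset\Omega$, possibly with boundary. We write $\nu$ for a local unit normal and $|\cdot|$ for measure. On the open coball bundle $B^*H$ put $\gamma(x,p)=\sqrt{1-|p|^2}$. With $c_\Omega=2/(|S^{n-1}||\Omega|)$, the traces and their expected limits are as follows.

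\begin{center}
\begin{tabular}{|c|c|c|}\hline
Trace on $H$ & $u_j$ & $d\mu_\infty$\\ \hline
Dirichlet & $\phi_j|_H$ & $c_\Omega\gamma^{-1}\,dx\,dp$\\ \hline
Neumann & $\lambda_j^{-1}\partial_\nu\phi_j|_H$ & $c_\Omega\gamma\,dx\,dp$\\ \hline
\end{tabular}
\end{center}

\begin{maindefn}
\emph{QER holds on $H$} if, for every orthonormal eigenbasis, for both traces, and for every zeroth order semiclassical pseudodifferential operator $Op_\lambda(a)$ supported in the interior of $H$, with principal symbol $a_0$,
$$\frac1{N(\lambda)}\sum_{\lambda_j\le\lambda}\Big|\langle Op_{\lambda_j}(a)u_j,u_j\rangle-\int_{B^*H}a_0\,d\mu_\infty\Big|\longrightarrow0 .$$
\end{maindefn}

The usual diagonal argument then gives convergence along a subsequence of density one.

Quantum ergodicity in the interior of an ergodic billiard is due to \cite{GL,ZZ}, and that of boundary values to \cite{GL,HZ,B}. Suitably weighted Cauchy data are quantum ergodic on every interior hypersurface \cite{TZ1,CTZ}. A single trace is more delicate, since odd eigenfunctions vanish on a mirror of symmetry.

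\subsection{Quantum ergodic restriction in general domains}

A point $\rho=(x,p)\in B^*H$ has two unit lifts $\xi^\pm=p\pm\gamma\nu$, which launch billiard trajectories $\Gamma^\pm$. We call $t>0$ a \emph{symmetric return time} of $\rho$ if, at time $t$, the trajectories $\Gamma^\pm$ pass through the two lifts of one point of $B^*H$. The hypersurface is \emph{asymmetric} if almost no $\rho$ has a symmetric return. This is the form that the almost nowhere commuting condition of \cite{TZ1} takes in the later work of Toth--Zelditch \cite{TZ2} and Dyatlov--Zworski \cite{DZ}.

By \cite{DZ}, ergodicity and asymmetry imply QER. Asymmetry was verified in \cite{TZ1} for generic convex curves in dispersing planar tables, and in \cite{TZ2} for certain curves on hyperbolic surfaces. It is hard to check for a given $H$ in a billiard. Our first result needs no such check.

\begin{maintheo}\label{T1}
Assume that the billiard flow of $\Omega$ is ergodic. There is a countable union $\Ec\subset\Omega$ of smooth hypersurfaces, depending only on $\Omega$, such that QER holds on every interior hypersurface $H$ with $|H\cap\Ec|=0$.
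\end{maintheo}

Since $\Ec$ has $\sigma$-finite area, we obtain the following.

\begin{maincor}
In any family of pairwise disjoint interior hypersurfaces of an ergodic billiard, QER holds on all but countably many.
\end{maincor}

\subsection{Curvature of $H$ and QER}

In the classical tables the exceptions are flat. A boundary arc is called focusing if the table lies on its concave side.

\begin{maintheo}\label{T2}
Assume that the billiard flow is ergodic and that one of the following holds.
\begin{enumerate}
\item[(a)] $\Omega$ is a polyhedron.
\item[(b)] $n=2$ and $\partial\Omega$ consists of finitely many segments and circular arcs. Either all arcs have the same radius, or each focusing arc lies on the boundary of a disc contained in $\Omega$.
\end{enumerate}
Then QER holds on every $H$ that meets each hyperplane in measure zero. In particular, it holds whenever the second fundamental form of $H$ is nonzero almost everywhere.
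\end{maintheo}

This covers ergodic polygons \cite{KMS}, Sinai tables with circular scatterers \cite{S}, and Bunimovich's tables with circular walls \cite{Bu}. For the stadium, which is the guiding example of \cite{TZ1}, the answer is complete.

\begin{maintheo}\label{T3}
In a Bunimovich stadium, QER holds on an interior curve $H$ if and only if $H$ meets the two axes of symmetry in a set of length zero.
\end{maintheo}

\subsection{Examples}\label{EX}

It was suggested in \cite{TZ1} that asymmetry might fail only when an isometric involution fixes a part of $H$ of positive measure. Two examples show that this is not so.

(1) In the stadium, let $H$ be any circle concentric with a cap and of smaller radius. Start at $H$ in a nearly tangent direction, facing the cap. One trajectory crosses the disc bounded by $H$ and then makes an excursion to the cap. The other does the same two things in the opposite order. By rotational symmetry they return symmetrically, for an open set of $\rho$. So none of these uncountably many circles is asymmetric, yet QER holds on all of them. In particular, our theorems cannot be proved by verifying asymmetry.

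(2) Remove three equal small discs, centered at $(k-\frac12,\frac12)$, $k=1,2,3$, from $(0,3)\times(0,1)$. This table is ergodic \cite{S}, and no symmetry of it fixes the line $X_1=1$. Odd reflection of the Dirichlet eigenfunctions of one cell produces a third of the spectrum, and these eigenfunctions vanish on that line. Hence QER fails there (\S\ref{CONV}). Thus the hyperplanes in Theorem \ref{T2} cannot be replaced by mirrors of symmetry of $\Omega$.

\subsection{Sketch of proof}

Let $n_T(\rho)$ be the number of symmetric return times in $(0,T]$. The \emph{persistent set} of $H$ is
$$\Pc_H=\{\rho\in B^*H:\ \limsup_{T\to\infty}n_T(\rho)/T>0\}.$$

\begin{mainprop}\label{P}
If the billiard flow is ergodic and $|\Pc_H|=0$, then QER holds on $H$.
\end{mainprop}

This is a small modification of the averaging argument of \cite{TZ1,TZ2,DZ}; an averaged form of the hypothesis already appears in \cite{TZ1}. The new work is the analysis of $\Pc_H$.

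If Theorem \ref{T1} failed, hypersurfaces with $|\Pc_H|>0$ would accumulate on one another. Linearizing the symmetric returns gives two identities, which are versions of the sine and Herschel conditions of geometrical optics \cite{BW}. From them we construct an invariant function that ergodicity forbids.

For Theorem \ref{T2}(b) we treat reflections as complex algebraic correspondences, a point of view developed by Glutsyuk \cite{G} and Weinreich \cite{W}. Each trajectory generates a tower of quadratic field extensions. Symmetric returns force the towers of $\Gamma^+$ and $\Gamma^-$ to agree, and ramification then shows that the two trajectories are congruent.

\subsection{Final introductory remarks}

For general smooth walls we prove only that $\Ec$ is a countable union. The following question is left open.

\begin{mainprob}
In an arbitrary ergodic Euclidean billiard, can $\Ec$ be taken to lie in a countable union of hyperplanes?
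\end{mainprob}

\section{Classical billiards and symmetric returns}

A trajectory segment is \emph{regular} if it has finitely many reflections, all transversal and at smooth points. On a bounded time interval, the regular initial conditions form an open set of full measure \cite{CFS,ZZ}. Near a regular segment with interior endpoints, the final position and direction $(Y,\eta)$ are smooth functions of the initial data $(X,\xi)$ and the length $t$. The flow is symplectic, and
\begin{equation}\label{FV}dt=\eta\cdot dY-\xi\cdot dX.\end{equation}
We often use the following fact: a smooth function that vanishes on a measurable set has zero differential almost everywhere on that set. From now on the flow is ergodic.

\begin{lem}\label{RET}
Let $E\subset\Pc_H$ have positive measure. Almost every $\rho\in E$ has a first symmetric return $R\rho$ to $E$, at a time $\tau(\rho)$. The map $R$ is invertible and measure preserving, and on each of countably many measurable pieces it agrees with a smooth symplectic map. Every measurable $R$-invariant function on $E$ takes only countably many values off a null set.
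\end{lem}

\begin{proof}
Symmetric returns can be composed and traced backwards. So the first symmetric return map is injective and sends $\Pc_H$ into itself. It is given piecewise by the Poincar\'e maps of $\Gamma^+$, hence preserves measure. Poincar\'e recurrence gives $R$. By Birkhoff's theorem, almost every $\rho\in E$ returns symmetrically to $E$ at a positive rate $\delta(\rho)$ per unit time.

Let $F$ be invariant and let $I$ be a rational interval. By ergodicity of the flow, almost every trajectory crosses the lifts of $F^{-1}(I)$ at the rate $c|F^{-1}(I)|$, where $c$ depends only on $\Omega$. If $F(\rho)\in I$, this rate is at least $\delta(\rho)$. Shrinking $I$, we see that $F(\rho)$ is an atom of the distribution of $F$.
\end{proof}

Derivatives of $R$ will mean those of the smooth Poincar\'e maps. Almost everywhere they are the same for $\Gamma^+$ and $\Gamma^-$.

\section{Time averaging: Proof of Proposition \ref{P}}

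Let $P=-h^2\Delta$ and $U(t)=e^{-itP/h}$, and let $\varphi_t$ be the broken Hamiltonian flow of $|\xi|^2$. Fix $0\le f\in C_c^\infty(0,\infty)$ and put $\M[c_j]=h^n\sum_jf(h^2\lambda_j^2)c_j$. The letters $A,A'$ denote compactly microlocalized pseudodifferential operators supported inside $\Omega$. We use three facts from \cite{DZ}.

\begin{enumerate}
\item[(a)] (Lemmas 2.1, 2.2 and Weyl's law.) We have $\M[1]=O(1)$ and $\limsup\M[\|A\phi_j\|^2]\le C\|\sigma(A)\|_{L^2}^2$. Moreover $Af(P)$ is pseudodifferential modulo $O(h^\infty)$.
\item[(b)] (Appendix A.) If the trajectories from $WF_h(A)$ are regular up to time $t$ and end in the interior, then $U(t)A$ transports wave front sets by $\varphi_t$.
\item[(c)] (\S4.) Given ergodicity, QER on $H$ reduces to the claim $\M[|\langle F\phi_j,\phi_j\rangle|]\to0$. Here $F$ is uniformly bounded, compactly microlocalized and supported inside $\Omega$, and $WF'_h(F)$ lies in the graph of a symplectic map $\kappa$ over a compact set $K$. The map $\kappa$ sends $\varphi_s(X,\xi)$ to $\varphi_s(X,\xi^*)$, where $X\in H$, $\xi$ is transversal to $H$, $\xi^*$ is its mirror image, and $|s|$ is small.
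\end{enumerate}

Asymmetry is used in \cite{DZ} only to prove the claim in (c). That paper is written for the Dirichlet condition, which enters only through Weyl's law and propagation at transversal reflections. Both hold equally for the Neumann condition (see \cite{GM} for the latter). It also uses one $h$ for a whole spectral window. On a window $1\le h\lambda_j\le1+\delta$, replacing $h$ by $\lambda_j^{-1}$ changes the operators and the limits by $O(\delta)$. This is harmless, because $\|u_j\|^2$ is bounded in the mean \cite[Lemma 2.2]{DZ}.

We now prove the claim. Put $G_t=U(-t)F^*U(t)F$. The matrix element $\langle F\phi_j,\phi_j\rangle$ is unchanged by time averaging of $F$, so Cauchy--Schwarz gives
\begin{equation}\label{AV}
\M[|\langle F\phi_j,\phi_j\rangle|^2]\le\frac1T\int_{-T}^T\big|\M[\langle G_t\phi_j,\phi_j\rangle]\big|\,dt .
\end{equation}
The integrand is uniformly bounded. Fix $t$, and let
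$$Z_t=\{z\in K\cap\varphi_{-t}K:\ \varphi_t\kappa z=\kappa\varphi_tz\}.$$
Add to $Z_t$ those $z\in K$ for which the trajectory of $z$ or of $\kappa z$ is irregular up to time $t$, or ends on the boundary. The result is a compact set of the same measure. Choose $A$ equal to $1$ microlocally near it, with $\|\sigma(A)\|^2_{L^2}\le|Z_t|+\epsilon$. By (a), $G_tA$ contributes at most $C(|Z_t|+\epsilon)^{1/2}$ in the limit.

Modulo $O(h^\infty)$, the operator $G_t(1-A)$ is a finite sum of terms $G_tA_i$. Each $A_i$ is microsupported in a small neighborhood of a point of $K$ outside that compact set. Take $A_i'=1$ near $WF_h(A_i)$, with slightly larger microsupport. By (b) and the definition of $Z_t$, we have $A_i'G_tA_i=O(h^\infty)$. By (a) and cyclicity of the trace, $\operatorname{Tr}(G_tA_if(P))=O(h^\infty)$. Hence the upper limit of (\ref{AV}) as $h\to0$ is at most
$$\frac CT\int_{-T}^T|Z_t|^{1/2}\,dt.$$

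If $z\in Z_t$ with $t>0$ large, then the point of $B^*H$ underlying $z$ has a symmetric return at a bounded distance from the time $2|\xi|t$. Since $|\Pc_H|=0$, the set $\{t\in[0,T]:z\in Z_t\}$ has measure $o(T)$ for almost every $z$. Also $|Z_{-t}|=|Z_t|$. By dominated convergence and Cauchy--Schwarz, the last display tends to $0$ as $T\to\infty$. \qed

\section{The exceptional set: Proof of Theorem \ref{T1}}

By Proposition \ref{P}, it suffices to find countably many hypersurfaces such that, for every $H$, almost all of $\Pc_H$ lies over their union. Suppose that this is impossible. By transfinite recursion we obtain hypersurfaces $H_\alpha$, indexed by the countable ordinals, and sets $E_\alpha\subset\Pc_{H_\alpha}$ of positive measure whose base points lie on no $H_\beta$ with $\beta<\alpha$.

\subsection{A convergent sequence}

Shrink the $E_\alpha$ and keep uncountably many indices. We may then assume that $E_\alpha$ lies over a graph $X_n=f_\alpha(x)$, $x\in Q$, contained in $H_\alpha$. Here $Q\subset\R^{n-1}$ is one fixed ball and $f_\alpha\in C_c^\infty(2Q)$. We regard $E_\alpha$ as a subset of $T^*Q$. Let $\tau_\alpha$ and $R_\alpha(x,p)=(y,q)$ be as in Lemma \ref{RET}, and put $d_\alpha=1+\operatorname{rank}\partial_py$. Extend $\tau_\alpha$ and $d_\alpha$ by zero off $E_\alpha$.

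The triples $(f_\alpha,\tau_\alpha,d_\alpha)$ lie in a separable metric space, if we use the $C^2$ norm for $f_\alpha$ and local convergence in measure for the other two. So one triple is the limit of a sequence of others. We drop its index, label the sequence by $k$, and put $g_k=f_k-f$. After passing to a subsequence, for almost every $\rho=(x,p)\in E$,
\begin{equation}\label{CV}
\begin{gathered}
\rho\in E_k,\quad d_k(\rho)=d(\rho),\quad g_k(x)\ne0\quad\text{for large }k,\\
\tau_k(\rho)\to\tau(\rho),\qquad|\nabla g_k(x)|^2=o(|g_k(x)|).
\end{gathered}
\end{equation}

Only the last assertion, a form of Glaeser's inequality, needs proof. Let $g\in C_c^2(\R)$ with $|g''|\le\delta<\epsilon/2$, and let $x$ lie in a component $I$ of $\{g\ne0\}$. If $g'(x)^2>\epsilon|g(x)|$, Taylor's formula gives a zero of $g$ within distance $2|g'(x)|/\epsilon$ of $x$. By Rolle's theorem $|g'(x)|\le\delta|I|$. So such points fill at most a fraction $4\delta/\epsilon$ of $I$. Applying this on coordinate lines gives convergence in measure, and hence almost everywhere along a subsequence.

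\subsection{Two optical identities}

Let $\nu$ be the upward normal of $H$, and let $b_k=\nu_ng_k$ be the normal displacement. For $v\in T_x^*H$, write $\partial_v$ for the derivative in $p$ in the direction $v$. Using the metric of $H$, put
$$\|v\|_\rho^2=\gamma^{-2}|v|^2+\gamma^{-4}(p\cdot v)^2 .$$

\begin{lem}\label{OPT}
For almost every $\rho=(x,p)\in E$, with $R\rho=(y,q)$:
\begin{enumerate}
\item[(a)] $\gamma(R\rho)|b_k(y)|\big/\big(\gamma(\rho)|b_k(x)|\big)\to1$;
\item[(b)] if $\partial_vy=0$, then $\|\partial_vq\|_{R\rho}=\|v\|_\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume (\ref{CV}) at both $\rho$ and $R\rho$. Let $X,Y\in H$ be the common endpoints of $\Gamma^\pm$, and let $X_k,Y_k\in H_k$ be those for $H_k$, with the same $(x,p)$. Put
$$J=|g_k(x)|+|\nabla g_k(x)|+|g_k(y)|+|\nabla g_k(y)|.$$
Then $J^2=o(|b_k(x)|+|b_k(y)|)$. The initial data of corresponding trajectories differ by $O(J)$. Since $\tau_k\to\tau$ and the crossing at $Y$ is transversal, their lengths also differ by $O(J)$. Consequently
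\begin{equation}\label{DIS}
\nu\cdot(X_k-X)=b_k(x),\qquad\nu\cdot(Y_k-Y)=b_k(y)+O(J^2).
\end{equation}
By (\ref{FV}),
$$\tau_k-\tau=\eta^\pm\cdot(Y_k-Y)-\xi^\pm\cdot(X_k-X)+O(J^2).$$
Subtract these two equations. Since $\xi^+-\xi^-=2\gamma(\rho)\nu$ and $\eta^+-\eta^-=\pm2\gamma(R\rho)\nu$, we get (a).

For (b) we use an elementary fact. Let $\mathcal B(z)$ be a smooth matrix function, let $e\in\ker\mathcal B(z)$, and let $e'$ be orthogonal to the range of $\mathcal B(z)$. If $z'$ is near $z$ and $\mathcal B(z')$ has the same rank, then the Schur complement vanishes, so
\begin{equation}\label{RK}e'\cdot\mathcal B(z')e=O(|z'-z|^2).\end{equation}

Apply this to $\mathcal B=\partial_\xi Y$, on the manifold of segments $z=(X,\xi,t)$ near $\Gamma^+$. Its rank equals that of $\partial_py$. Let $e\perp\xi$ be the variation of direction with tangential part $v$. Then $\mathcal Be=0$, and the resulting variation $e'$ of $\eta$ has tangential part $\partial_vq$. The flow preserves the symplectic pairing of variations, so $e'$ is orthogonal to the range of $\mathcal B$.

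Let $\beta(z')=e'\cdot\mathcal B(z')e$. Almost every $\rho$ is a density point of its level set of $d$. So by (\ref{RK}), $d\beta$ vanishes on variations that keep both endpoints on $H$. Sliding $Y$ forward along the ray changes $\beta$ at the rate $|e'|^2$. Sliding $X$ forward with $Y$ fixed changes it at the rate $-|e|^2$, again by the symplectic pairing. Therefore
$$d\beta=|e'|^2\frac{\nu\cdot dY}{\nu\cdot\eta}-|e|^2\frac{\nu\cdot dX}{\nu\cdot\xi}.$$
Since $d_k(\rho)=d(\rho)$, (\ref{RK}) also applies to the segment for $H_k$. With (\ref{DIS}) it gives
$$|e'|^2|b_k(y)|/\gamma(R\rho)=|e|^2|b_k(x)|/\gamma(\rho)+O(J^2).$$
Comparison with (a) yields $|e'|/\gamma(R\rho)=|e|/\gamma(\rho)$. Finally $|e|^2=|v|^2+(p\cdot v)^2/\gamma^2$, and similarly for $e'$. This proves (b).
\end{proof}

\subsection{Paths}

Let $\pi$ be the projection to the base and let $E_x$ be the fiber of $E$. A \emph{path} consists of a point $x_0$, covectors $p_i\in E_{x_{i-1}}$ and signs, where
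$$x_i=\pi R^{\pm1}(x_{i-1},p_i),\qquad1\le i\le m.$$
For each $m$ and each choice of signs we give paths the Lebesgue measure in $(x_0,p_1,\dots,p_m)$. Since $R$ preserves measure, each $(x_{i-1},p_i)$ has an absolutely continuous distribution. So almost every path avoids any given null subset of $E$.

Let $D\subset T_{x_m}H$ be the range of the derivative of $x_m$ with respect to $(p_1,\dots,p_m)$. Let $d_*$ be the largest dimension of $D$ that occurs on a set of paths of positive measure. In each of the two cases below we construct an invariant function with null level sets, on an invariant set of positive measure. This contradicts Lemma \ref{RET}.

\subsection{The case $d_*=n-1$}

Put $G_k=\log|b_k|$. By Lemma \ref{OPT}(a), $G_k(x_m)-G_k(x_0)$ converges for almost every path. By Fubini there is an $x_0$ for which this holds on a set of $(p_1,\dots,p_m)$ of positive measure on which $x_m$ is a submersion. Hence $G_k(x)-G_k(x_0)$ has a finite limit $G(x)$ on a subset of the base that carries a positive measure of $E$.

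By Lemma \ref{OPT}(a), the part of $E$ over the set of convergence is invariant, and so is the function $G(x)+\log\gamma(x,p)$. Its level sets meet each fiber in a sphere, so they are null.

\subsection{The case $d_*<n-1$}

Identify vertical tangent vectors at $(x,p)$ with elements of $T^*_xH$. Let $N_x\subset T_x^*H$ consist of the vectors that remain vertical under the successive maps $dR^{\pm1}$ along almost every path starting at $x$. This is a measurable family of subspaces. By Fubini, applied to both $R$ and $R^{-1}$, we have $dR(N_x)=N_y$ for almost every $(x,p)\in E$.

We claim that $N_x\ne0$ on a set of positive measure. Take a path with $\dim D=d_*$ and extend it by one step. The new range is $D'=\pi_*dR^{\pm1}(\pi_*^{-1}D)$. Its dimension is at least $d_*$, with equality only if $dR^{\pm1}(\pi_*^{-1}D)=\pi_*^{-1}D'$. By maximality, equality holds almost everywhere. The symplectic complement of $\pi_*^{-1}D$ is the vertical space $D^\perp$, so $dR^{\pm1}D^\perp=D'^\perp$. Iterating gives $0\ne D^\perp\subset N_{x_m}$, which proves the claim.

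Fix a typical $x$ and a vector $v\in N_x$. For almost every $p\in E_x$ we have $\partial_vy=0$, and hence also $\partial_v^2y=0$. Since $R$ is symplectic,
$$\partial_vq\cdot dy-\partial_vy\cdot dq=v\cdot dx$$
holds identically, with $v$ constant in coordinates. In particular $\partial_vq$ annihilates the range of $\partial_py$. So (\ref{RK}), applied to $\partial_py$ at a density point of a level set of $d$, gives $\partial_vq\cdot d(\partial_vy)=0$. Differentiating the identity along $v$ now leaves $\partial_v^2q\cdot dy=0$. Thus $\partial_v^2q=0$.

We may therefore differentiate Lemma \ref{OPT}(b) along $v$, treating $y$ and $v'=\partial_vq$ as constant. A direct computation gives $\partial_v\|v\|_\rho^2=4\gamma^{-2}(p\cdot v)\|v\|^2_\rho$. Hence
$$\gamma(\rho)^{-2}\,p\cdot v=\gamma(R\rho)^{-2}\,q\cdot v'.$$
By linearity this holds, for almost every $\rho$, for all $v\in N_x$ at once. Let $p_N$ be the orthogonal projection of $p$ to $N_x$. It follows that
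$$\sup_{0\ne v\in N_x}\frac{|p\cdot v|}{\gamma^2\|v\|_\rho}=\frac{|p_N|}{\sqrt{1-|p|^2+|p_N|^2}}$$
is invariant on the invariant set where $N_x\ne0$. Its level sets meet each fiber in a proper algebraic subset, so they are null. This completes the proof of Theorem \ref{T1}. \qed

\section{Chains of circular reflections}

This section is purely algebraic.

\subsection{Chains}

An oriented line in $\R^2=\C$ is a pair $\ell=(u,L)$, where $u=e^{\ii\theta}$ is its direction and $L=(\bar zu-z/u)/2\ii$ for $z$ on the line. All reflections preserve the form $d\theta\wedge dL$. The angular momentum about a point $c$ is $L^c=L-(\bar cu-c/u)/2\ii$. Reflection in the circle of center $c$ and radius $a$ preserves $L^c$ and multiplies $u$ by $\zeta^2$, where $\zeta+\zeta^{-1}=2L^c/a$.

Let $\K$ be the algebraic closure of $\C(u,L)$. A \emph{chain} is a sequence of pairs $\ell_i=(u_i,L_i)$ of algebraically independent elements of $\K$, together with circles $S_i=(c_i,a_i)$, integers $m_i\ge1$ and elements $\zeta_i\in\K$. We require $c_i\ne c_{i+1}$ and
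$$\Lambda_i:=L^{c_i}(\ell_{i-1})=L^{c_i}(\ell_i)=\tfrac12a_i(\zeta_i+\zeta_i^{-1}),\qquad u_i=u_{i-1}\zeta_i^{2m_i}.$$
Thus step $i$ consists of $m_i$ successive reflections in $S_i$. With $\delta_i=c_i-c_{i+1}\ne0$ we have
\begin{equation}\label{KICK}\Lambda_{i+1}-\Lambda_i=(\bar\delta_iu_i-\delta_i/u_i)/2\ii.\end{equation}
The reverse of a chain is a chain, and every finite chain extends to one indexed by $\Z$.

Put $B_i=\C(u_i,L_i)$ and $F_{i,j}=B_iB_{i+1}\cdots B_j$. Since $\zeta_i^{2m_i}\ne\zeta_i^{-2m_i}$, we have
$$B_{i-1}B_i=B_{i-1}(\zeta_i)=B_i(\zeta_i).$$
These are quadratic extensions with discriminant $\Lambda_i^2-a_i^2$.

\subsection{Ramification}

Fix $s$. We construct a solution of the chain equations in $\C((t))$ that is tangent to $S_s$. Put $\Lambda_s=a_s$, $\zeta_s=1$ and $u_{s-1}=u_s=1/t$.

Suppose that $i\ge s$ and that $u_i$ has a pole of higher order than $\Lambda_i$. By (\ref{KICK}), $\Lambda_{i+1}$ has a pole of the same order as $u_i$. Choose for $\zeta_{i+1}$ the root that has a pole. Then the order of the pole of $u$ is multiplied by $2m_{i+1}+1\ge3$, and the construction continues. Do the same backwards, choosing $\zeta_i^{-1}$ to have a pole.

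We call this the \emph{escaping solution at $s$}. Each $\ell_i(t)$ parametrizes a branch of an irreducible algebraic curve $C_i\subset\C^*\times\C$. For $i\ne s$, $\zeta_i$ is a Laurent series in $1/\Lambda_i$. So the steps can be undone within the closed subfield generated by $\ell_i(t)$, which therefore contains $t$. The parametrization is thus primitive, and
\begin{equation}\label{DEG}\deg(u_i|_{C_i})\ge3^{|i-s|-1}.\end{equation}
Moreover $\Lambda_i$ is nonconstant on this solution for $i\ne s$.

\begin{lem}\label{IND}
$[F_{i,j}:B_r]=2^{j-i}$ for $i\le r\le j$.
\end{lem}

\begin{proof}
By induction on $j-i$, it suffices to show that $\Lambda_j^2-a_j^2$ is not a square in $F_{i,j-1}$. By the inductive hypothesis, the ring
$$\C[u_{j-1}^{\pm1},L_{j-1}][\zeta_{j-1},\dots,\zeta_{i+1}]$$
is built by adjoining roots of monic quadratics, each irreducible over the preceding fraction field. So the escaping solution at $j$ defines a homomorphism from it to $\C((t))$. The kernel is a prime over $(\Lambda_j-a_j)$ that contains none of the discriminants of these quadratics. Hence it is unramified over $B_{j-1}$, and $\Lambda_j^2-a_j^2$ has order one there.
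\end{proof}

By the lemma, the escaping solution at $s$ defines a homomorphism on $\C[u_i^{\pm1},L_i,\zeta_i:i\in\Z]$. Choose a valuation $v_s$ of $\K$ centered at its kernel. On $B_i$ it is a multiple of the order of vanishing along $C_i$.

Consider the maximal extension of $B_i$ in $\K$ that is unramified at $v_s$. For $i\ne s$, the field $B_{i-1}B_i$ is unramified over both factors. So this maximal extension is one field $U_s^-$ for all $i<s$, and one field $U_s^+$ for all $i\ge s$. A finite extension $K/B_i$ ramifies along only finitely many curves. By (\ref{DEG}):
\begin{equation}\label{UNR}
\parbox{0.85\textwidth}{$K\subset U_s^-$ (if $i<s$) or $K\subset U_s^+$ (if $i\ge s$), once $|i-s|$ exceeds a bound that depends only on the degrees of $u_i$ on these curves.}
\end{equation}

\begin{lem}\label{DEP}
If $f\in U_s^-\cap U_s^+$, then $f$ and $\Lambda_s$ are algebraically dependent.
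\end{lem}

\begin{proof}
Work near a general point of the divisor of $v_s$ on a model of $B_{s-1}B_s(f)$. There $f$ is a meromorphic function $f_1$ of $(\theta_{s-1},\Lambda_s)$, and also a meromorphic function $f_2$ of $(\theta_s,\Lambda_s)$. Both have poles only on $\Lambda_s=a_s$. Writing $\zeta_s=e^{\ii\psi}$ with $\psi$ small, we obtain
$$f_1(\theta,a_s\cos\psi)=f_2(\theta+2m_s\psi,a_s\cos\psi).$$
The left side is even in $\psi$. Expand $f_2=\sum_rc_r(\theta)(\Lambda_s-a_s)^r$. If $c_r$ were the first nonconstant coefficient, the right side would contain a nonzero multiple of $c_r'(\theta)\psi^{2r+1}$. So all $c_r$ are constant, and $df\wedge d\Lambda_s=0$.
\end{proof}

\begin{lem}\label{SUB}
Let $K/B_0$ be finite and put $M_i=KF_{0,i}$. There is an $i_0$, equal to $0$ if $K=B_0$, such that $[M_{i+1}:M_i]=2$ for $i\ge i_0$, and every field between $M_{i_0}$ and any $M_j$ is one of the $M_i$. Moreover $B_iB_j=F_{i,j}$ for $i\le j$.
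\end{lem}

\begin{proof}
By (\ref{UNR}), choose $i_0$ so that $M_{s-1}\subset U_s^-$ for $s>i_0$. Then $\Lambda_s^2-a_s^2$ has order one in $M_{s-1}$ at $v_s$. Hence $[M_s:M_{s-1}]=2$.

Next let $s\ge i_0+2$. The automorphism of $M_{s-1}/M_{s-2}$ inverts $\zeta_{s-1}$, so it sends $u_{s-1}$ to $u_{s-1}\zeta_{s-1}^{-4m_{s-1}}$. On the escaping solution at $s$, this has a pole of order $4m_{s-1}+1$, while $\Lambda_{s-1}$ has a simple pole. By (\ref{KICK}), the conjugate of $\Lambda_s$ is nonconstant there. So the conjugate of $\Lambda_s^2-a_s^2$ is a unit at $v_s$, and the two lie in different square classes. Thus $M_s/M_{s-2}$ is not Galois.

We now prove, by induction on $j-i$, that for $i\ge i_0$ each field $N$ between $M_i$ and $M_j$ belongs to the tower. By induction $NM_{i+1}=M_r$ for some $r$. We are done if $M_{i+1}\subset N$ or $r=i+1$. Otherwise the automorphism of the quadratic extension $M_r/N$ acts nontrivially on $M_{i+1}$. By the inductive hypothesis it preserves $M_{i+2}$. Then $M_{i+2}/M_i$ is Galois, a contradiction.

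Finally, taking $K=B_i$ as the base gives $B_iB_j=F_{i,r}$ for some $r\le j$. If $r<j$, then $\zeta_j\in B_{j-1}B_j\subset F_{i,j-1}$, contrary to Lemma \ref{IND}.
\end{proof}

\subsection{Rigidity}

An automorphism $\Phi$ of $\K/\C$ \emph{shifts} a chain by $k\ge1$ if, for some isometry $g_0$ and all $i$,
$$\Phi(\ell_i)=g_0\ell_{i+k},\qquad S_i=g_0S_{i+k},\qquad m_i=m_{i+k}.$$

\begin{prop}\label{RIG}
Let $(\ell_i)$ and $(\ell'_i)$ be chains indexed by $\Z$, with $d\theta_0\wedge dL_0=d\theta_0'\wedge dL_0'$. Suppose that one automorphism $\Phi$ shifts both, by $k$ and $k'$ respectively. Then there are $\sigma\in\Z$ and an isometry $g$ such that
$$\ell'_{i+\sigma}=g\ell_i,\qquad S'_{i+\sigma}=gS_i,\qquad m'_{i+\sigma}=m_i$$
for all $i$. The isometry also matches the intermediate lines within each step.
\end{prop}

\begin{proof}
\emph{Matching the towers.} Let $D$ bound the degrees of $B_0B_0'$ over $B_0$ and over $B_0'$. By Lemma \ref{SUB}, for $r\ge1$,
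$$F_{0,rk}F'_{0,rk'}=B_0B_0'\cdot\Phi^r(B_0B_0').$$
This field has degree at most $D^2$ over each of $F_{0,rk}$ and $F'_{0,rk'}$. Lemma \ref{IND} then gives $k=k'$.

Letting $r\to\infty$, we see that $F_{0,\infty}F'_{0,\infty}$ is finite over each factor. So $KF_{0,\infty}=KF'_{0,\infty}$ for some finite extension $K$ of $B_0B'_0$. By Lemma \ref{SUB} there is a $\sigma$ with
$$KF_{0,i}=KF'_{0,i+\sigma}\qquad(i\gg0).$$
The reversed chains give in the same way
$$\tilde KF_{i,0}=\tilde KF'_{i+\tilde\sigma,0}\qquad(i\ll0).$$
Exchanging the two chains changes the signs of $\sigma$ and $\tilde\sigma$, so we may assume $\tilde\sigma\le\sigma$.

Fix a large $s$. By (\ref{UNR}), $B'_{s-1+\sigma}\subset KF_{0,s-1}\subset U_s^-$. Now apply $\Phi^r$ to the second identity, with $r$ very large. The degrees of $u$ on the branch curves of $\Phi^r\tilde K/B_{rk}$ do not depend on $r$. So (\ref{UNR}) gives
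$$B'_{s+\sigma}\subset F'_{s+\tilde\sigma,rk}\subset(\Phi^r\tilde K)F_{s,rk}\subset U_s^+ .$$
Since $\Lambda'_{s+\sigma}\in B'_{s-1+\sigma}\cap B'_{s+\sigma}$, Lemma \ref{DEP} shows that $\Lambda'_{s+\sigma}$ is an algebraic function of $\Lambda_s$. Applying powers of $\Phi$ extends this to all $s$. We renumber so that $\sigma=0$.

\emph{Constructing the isometry.} View all quantities locally as holomorphic functions, and write $\Lambda'_i=f_i(\Lambda_i)$. Equality of the area forms gives
$$\theta_i'=\theta_i/f_i'(\Lambda_i)+h_i(\Lambda_i).$$
Since $u_i'$ is algebraic in $u_i$ for fixed $\Lambda_i$, the derivative $f_i'$ takes rational values and is therefore constant. Say $f_i(\Lambda)=\kappa_i\Lambda+b_i$. Now (\ref{KICK}) for the two chains reads
\begin{multline*}
|\delta_i'|\sin\big(\theta_i/\kappa_i+h_i(\Lambda_i)-\arg\delta_i'\big)\\
=(\kappa_{i+1}-\kappa_i)\Lambda_i+b_{i+1}-b_i+\kappa_{i+1}|\delta_i|\sin(\theta_i-\arg\delta_i).
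\end{multline*}
Compare the exponentials in $\theta_i$. We find that $\kappa_i=\kappa=\pm1$ and $b_i=b$ do not depend on $i$, that $|\delta_i'|=|\delta_i|$, and that $h_i$ is a real constant.

It follows that $\zeta_i'^{\,2m_i'}$ is a constant multiple of $\zeta_i^{2m_i\kappa}$. Squaring the logarithmic derivatives gives
$$\frac{m_i'^2}{(\kappa\Lambda_i+b)^2-a_i'^2}=\frac{m_i^2}{\Lambda_i^2-a_i^2}.$$
Hence $b=0$, $a_i'=a_i$ and $m_i'=m_i$. Then $\zeta_i'=\kappa\zeta_i^{\pm1}$. So the exponent is $\kappa$, and the constant multiple is $1$. Therefore the isometry that sends $c_i$ to $c_i'$ and $\theta$ to $\kappa\theta+h_i$ takes $\ell_i$ to $\ell_i'$ and $c_{i+1}$ to $c'_{i+1}$, and does not depend on $i$. Since $\zeta_i'^{\,2}=\zeta_i^{2\kappa}$, it also matches the intermediate lines.
\end{proof}

\section{Flatness: Proof of Theorems \ref{T2} and \ref{T3}}

Assume that $|\Pc_H|>0$. By Proposition \ref{P}, it suffices to show that $H$ meets a hyperplane in positive measure, and in the stadium that it meets an axis in positive measure. The last assertion of Theorem \ref{T2} then follows, because the second fundamental form vanishes almost everywhere on the intersection of $H$ with a hyperplane.

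\subsection{Polyhedra}

Take a set of positive measure on which the faces hit by $\Gamma^\pm$ before the first symmetric return are fixed. Unfolding gives isometries $g^\pm$ with $g^\pm Y=X+\tau\xi^\pm$. So $X$ lies on the hyperplane bisecting the distinct points $g^+Y$ and $g^-Y$. The map $\rho\mapsto(X,Y)$ is a local diffeomorphism. By Fubini, a single $Y$ serves for a set of $X\in H$ of positive area.

This proves Theorem \ref{T2}(a). From now on $n=2$ and $\partial\Omega$ contains an arc.

\subsection{Trajectories are chains}

Unfold a trajectory at the flat walls, so that it reflects only in circles. We claim that two consecutive circles with the same center coincide. This is clear if all radii are equal. Otherwise, suppose that their radii differ. The link between them lies in the larger disc, so the larger circle is hit on its focusing side. That disc is contained in $\Omega$, yet the link ends on a wall inside it. This is impossible.

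Consecutive reflections in one circle occur on its concave side and have the same $\zeta$. Group them into steps, and regard the successive lines as germs of algebraic functions of the initial line. In this way a trajectory defines a chain. Almost every trajectory changes center infinitely often in both time directions. Indeed, its angle of incidence on the arcs would otherwise be eventually constant, contrary to ergodicity.

\subsection{Reduction to an algebraic arc}

We show that a positive measure of $\Pc_H$ lies over an analytic arc $\hat H$ of a real algebraic curve. Take a set of positive measure on which some symmetric return $(x,p)\mapsto(y,q)$ has fixed itineraries, with at least one circular reflection on $\Gamma^+$.

Suppose first that $\partial_py\ne0$ on a subset of positive measure. Then the lengths of $\Gamma^\pm$ are locally analytic algebraic functions $\tau^\pm(X,Y)$, and they agree on a subset of $H\times H$ of positive measure. By Fubini, for some $Y$ the set $\{X:\tau^+=\tau^-\}$ carries a positive measure of $\Pc_H$. It is a regular arc, because $\nabla_X(\tau^+-\tau^-)=\xi^--\xi^+\ne0$.

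Suppose instead that $\partial_py=0$ almost everywhere on our set. For a typical $X$, the point where the final ray touches its envelope is an analytic function of the initial direction. It equals $Y$, and has zero derivative, on a set of directions of positive measure. So it is constant: the itinerary focuses an arc of directions at $X$ to one point $\Psi(X)$.

The set of such $X$ is semialgebraic, and we are done if it has empty interior. Otherwise, on some open set, (\ref{FV}) gives $d\Psi^T\eta=\xi+d\tau$ for an arc of unit vectors $\xi$. This forces $d\Psi$ to be orthogonal. Then $\Psi$ is an isometry, and the itinerary acts on lines as $\Psi$ does. That contradicts $B_0B_j=F_{0,j}\ne B_0$.

Let $E$ be the part of $\Pc_H$ over $H\cap\hat H$. The two curves are tangent almost everywhere on their intersection. So the returns to $E$ in Lemma \ref{RET} are also symmetric returns for $\hat H$.

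\subsection{The arc is straight}

Fix a typical $\rho\in E$. Let $\ell$ be the initial line of $\Gamma^+$, and let $r$ be the germ of reflection in $\hat H$. Then $\ell'=r\ell$ is the initial line of $\Gamma^-$. Regard the lines of both trajectories as germs at $\ell$, with coordinates in $\K$.

For any symmetric return to $E$, let $w^\pm$ be the compositions of the wall reflections along $\Gamma^\pm$. Then $r\circ w^+=w^-\circ r$ on a set of which $\rho$ is a density point. By analyticity this is an identity of germs.

Choose a time window about $0$ in which both trajectories change center at least twice on each side. Let $\mathcal U$ be a small ball about $\ell$ on which all lines in this window are analytic. The symmetric return map preserves measure on the lifts of $E$. So there are arbitrarily late returns with $w^+\ell\in\mathcal U$; fix one.

Composition with $w^+$ embeds the field generated by the lines in the window into $\K$. This embedding extends to an automorphism $\Phi$ of $\K$. For both trajectories, $\Phi$ sends the lines in the window to the corresponding lines about the return time.

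Applying the powers of $\Phi$ to the lines between time $0$ and the return produces two periodic sequences of reflections. They agree with $\Gamma^\pm$ throughout the window and up to the return. Any two consecutive circular reflections in them are a translate of an actual pair. So, after unfolding, they are chains shifted by $\Phi$.

By Proposition \ref{RIG}, $\ell'=g\tilde\ell$, where $g$ is an isometry and $\tilde\ell$ is a line of the first chain, possibly an intermediate one. We claim that $\tilde\ell$ and $\ell$ occupy the same position in the chain.

If not, the stretch from $\ell$ to $\tilde\ell$ is a nonempty finite chain. Let $(c,a)$ be its first circle, and $\Lambda,\zeta$ the corresponding quantities. By Lemma \ref{SUB}, $\zeta$ lies in the field generated by $\ell$ and $\ell'$. That field is contained in $\C(\hat H)(u)$, where $\C(\hat H)$ is the function field of the curve. With $z$ the position on $\hat H$ relative to $c$, it follows that
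$$-4u^2(\Lambda^2-a^2)=(\bar zu^2-2\ii au-z)(\bar zu^2+2\ii au-z)$$
is a square. The two factors are coprime polynomials in $u$, so each has zero discriminant. Thus $z\bar z=a^2$, and $\hat H$ lies on this circle.

It follows that $\ell'$ has direction $u\zeta^{\pm2}$ and that the field is quadratic. Hence the stretch is a single step, and $\tilde\ell$ has direction $u\zeta^{2m}$ with $m\ge1$. Since $u$ and $\zeta$ are algebraically independent, $\ell'=g\tilde\ell$ forces $m=1$ and $\ell'=\tilde\ell$.

Now $\tilde\ell$ is the line of $\Gamma^+$ just after or just before $\ell$, so the two meet at a point of reflection on a wall. But $\ell$ and $\ell'$ meet at the base point of $\rho$, which lies strictly between two such reflections. This contradiction proves the claim.

Therefore $r=g$. This isometry fixes the points of $\hat H$ and is not the identity. So $\hat H$ lies on a line, and $g$ is the reflection in that line. This proves Theorem \ref{T2}(b). \qed

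Since the return can be arbitrarily late, we have also shown that $g$ sends every circle of the unfolded forward trajectory $\Gamma^+$ to the corresponding circle of $\Gamma^-$.

\subsection{The stadium}\label{CONV}

The stadium is ergodic \cite{Bu}. Normalize it so that its caps have radius $1$ and centers $(\pm b,0)$. All unfolded centers then lie in $\{\pm b\}\times2\Z$. In particular this holds for the centers $c_i$ of $\Gamma^+$ and for their images $gc_i$.

By ergodicity, $\Gamma^+$ visits both caps and makes arbitrarily long nearly vertical flights. So the vectors $c_{i+1}-c_i$ have bounded horizontal and unbounded vertical components. The horizontal components of $gc_{i+1}-gc_i$ are also bounded. Hence the mirror of $g$ is vertical or horizontal.

If it is vertical, $g$ preserves the pair of columns $X_1=\pm b$, so the mirror is $X_1=0$. If it is horizontal, its height is an integer. As it meets the open table, it is $X_2=0$. This proves that the condition in Theorem \ref{T3} is sufficient.

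Conversely, suppose that a positive proportion of some eigenbasis vanishes on a set $S\subset H$ of positive measure. The interior local Weyl law gives $N(\lambda)^{-1}\sum_{\lambda_j\le\lambda}|\phi_j(x)|^2\le C$ on $H$. Choose a smooth $a\ge0$, supported in the interior of $H$, with $\|a-1_S\|_{L^1}<\epsilon$. The mean of $\int_Ha|\phi_j|^2$ over the vanishing eigenfunctions is then $O(\epsilon)$. QER would make it tend to $|\Omega|^{-1}\int_Ha\ge(|S|-\epsilon)/|\Omega|$. So QER fails.

This applies to Example (2) of \S\ref{EX}. It also applies to any curve meeting an axis of the stadium in positive length: by Weyl's law, half of a basis of even and odd eigenfunctions vanishes on that axis. The proof of Theorem \ref{T3} is complete. \qed

\end{document}
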